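\documentclass[10pt]{amsart}
\usepackage{amssymb,amsthm,amsmath,amsfonts}
\usepackage{hyperref}
\def\C{{\mathbb C}}
\def\X{{\mathbb X}}
\def\Y{{\mathbb Y}}
\def\U{{\mathbb U}}
\def\V{{\mathbb V}}
\def\T{{\mathbb T}}
\def\A{{\mathcal A}}
\def\B{{\mathcal B}}
\def\F{{\mathcal F}}
\def\ph{\varphi}
\def\pp{(\varphi\otimes\varphi)}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\title[The free Matsumoto--Yor property without moments]
{On the free Matsumoto--Yor property without moment assumptions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
For free, positive, possibly unbounded random variables $\X,\Y$ let $\U=(\X+\Y)^{-1}$ and $\V=\X^{-1}-\U$. We prove that constancy of the regression on $\U$ of one non-real resolvent of $\V$ characterizes the free GIG and the Marchenko--Pastur distributions. This is a case of a theorem on rational functions with a common quadratic denominator, which also extends the three known regression characterizations to unbounded variables. We prove the free Matsumoto--Yor property for all positive rates. Finally we give an example in which $\U$ and $\V$ are not free, although the functions of $\V$ with constant regression form a hyperplane.
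\end{abstract}
\maketitle

\section{Introduction}
The subject of this paper is the characterization of probability measures by the free version of the Matsumoto--Yor property. The classical property \cite{MY} concerns the variables
\begin{align*}
U=\frac{1}{X+Y}\qquad\mbox{and}\qquad V=\frac{1}{X}-\frac{1}{X+Y}.
\end{align*}
They are independent when $X$ and $Y$ are independent and follow a Generalized Inverse Gaussian (GIG) law and a Gamma law with matching parameters. Letac and Weso\l{}owski \cite{LW} proved the converse for arbitrary positive non-degenerate variables, with no moment assumptions. When suitable moments exist, independence of $U$ and $V$ can be weakened to constancy of two regressions of powers of $V$ on $U$, see \cite{Wes,CH}.

The free version is due to Szpojankowski \cite{Szp}. Using random matrices, he proved that
\begin{align}\label{UV}
\U=(\X+\Y)^{-1}\qquad\mbox{and}\qquad\V=\X^{-1}-(\X+\Y)^{-1}
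\end{align}
are free when $\X$ and $\Y$ are free, $\Y$ is Marchenko--Pastur with rate $\lambda>1$, and $\X$ has a matching free GIG distribution. His main theorem characterizes these laws, among compactly supported ones, by constancy of $\ph(\V|\U)$ and $\ph(\V^{-1}|\U)$. \'Swieca \cite{Sw} studied constancy of $\ph(\V^k|\U)$ and $\ph(\V^l|\U)$ by subordination and Boolean cumulants, and obtained the characterization for $(k,l)=(1,-1)$, $(1,2)$ and $(-1,-2)$. This is the strongest earlier result known to us. Both papers deal with bounded variables only, and both derive a separate equation for each exponent.

We show that these three pairs belong to a two-parameter family of characterizations, none of which needs boundedness. Let $q$ be any real polynomial of degree at most two which is positive on $(0,\infty)$. Our main result, Theorem \ref{main}, says that the two laws are characterized by constancy of
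\begin{align}\label{regintro}
\ph\left(\V^j q(\V)^{-1}\,\middle|\,\U\right),\qquad j=0,1,2.
\end{align}
These are two conditions, since one combination of the three variables equals $1$. The pairs of \cite{Szp,Sw} correspond to $q(v)=v$, $1$ and $v^2$. We assume only the integrability needed to write \eqref{regintro}, and this is no assumption at all when $\deg q=2$ and $q(0)\neq0$. In particular it is enough that $\ph((z-\V)^{-1}|\U)$ is constant for a single non-real $z$. We also prove the direct property for every $\lambda>0$, without random matrices. Together these results give the full free counterpart of the Letac--Weso\l{}owski theorem.

One may ask whether any two constant regressions suffice. They do not: we construct $\X,\Y$ for which $\U$ and $\V$ are not free, while $\ph(f(\V)|\U)$ is constant for all $f$ in a subspace of codimension one. Hence one real condition from \eqref{regintro} is in general not enough, and neither are two conditions with a cubic denominator. We do not decide the case of pairs of pure powers other than the three above.

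The main new tool is an identity for the joint moments of a resolvent of $\V$ and a resolvent of $\X+\Y$, valid for all free positive $\X,\Y$ (Lemma \ref{key}). We derive it with Voiculescu's derivations \cite{V5,V6}; another differential calculus for conditional expectations in free variables is developed in \cite{LS}. The idea of using subordination to weaken moment assumptions in regression problems comes from \cite{EFS}.

Section 2 collects the tools and the facts about the two distributions. In Section 3 we prove the free Matsumoto--Yor property for all rates. Section 4 contains the characterization, and Section 5 the example.

\section{Preliminaries}
We first fix the framework and recall integration by parts for free variables. Then we describe the Marchenko--Pastur and the free GIG distributions by equations for their Cauchy transforms.

\subsection{Random variables and conditional expectation}
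Throughout, $\A$ is a von Neumann algebra with a faithful normal tracial state $\ph$. Scalars are identified with multiples of the unit. The closed densely defined operators affiliated with $\A$ form a $*$-algebra, in which all our algebraic operations are performed (see \cite{BV}). A positive random variable is a positive self-adjoint element $\X$ of this algebra. It may be unbounded and it may have a kernel. If its kernel is trivial, that is, if its distribution $\mu_\X$ has no atom at $0$, then $\X^{-1}$ is again a positive random variable. We call $\X$ non-degenerate if it is not a scalar. Variables $\X,\Y$ are free if the algebras $W^*(\X)$, $W^*(\Y)$ generated by their spectral projections are free. The Cauchy transform $G_\X(z)=\ph((z-\X)^{-1})$ is analytic on $\C\setminus[0,\infty)$ and determines $\mu_\X$.

For $F\in L^1(\A,\ph)$ we write $\ph(F|\U)$ for the conditional expectation onto $W^*(\U)$. It is constant if and only if
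\begin{align}\label{const}
\ph(FC)=\ph(F)\ph(C)\qquad\mbox{for all }C\in W^*(\U).
\end{align}

\begin{lemma}\label{below}
Let $\X,\Y$ be free and positive, with $\ker\X=\{0\}$ and $\Y\neq0$. Then $\X+\Y$ has a bounded inverse.
\end{lemma}
\begin{proof}
For small $\varepsilon>0$ the traces $e,f$ of the projections $E=1_{[0,\varepsilon)}(\X)$ and $F=1_{[0,\varepsilon)}(\Y)$ satisfy $e+f<1$. For such free projections $\|EF\|\leq\sqrt{e(1-f)}+\sqrt{f(1-e)}<1$, see \cite[Example 3.6.7]{VDN}. Since $\|E+F\|\leq1+\|EF\|$, we get $\X+\Y\geq\varepsilon(2-E-F)\geq\varepsilon(1-\|EF\|)$.
\end{proof}

Under these assumptions we put $\T=\X+\Y$ and define $\U,\V$ by \eqref{UV}. Thus $\U$ is bounded. The formulas $\V=\X^{-1}\Y\U$ and $\T\V\T=\Y+\Y\X^{-1}\Y$ show that $\V$ is non-zero and positive.

\subsection{Derivations}
We regard $\A\otimes\A$ as a bimodule with $C(F_1\otimes F_2)C'=CF_1\otimes F_2C'$. Let $\B_1,\B_2\subset\A$ be free unital subalgebras and let $d:\B_1\to\B_1\otimes\B_1$ be a derivation. By an \emph{expression} we mean a polynomial in elements of $\B_1\cup\B_2$ and in inverses $K^{-1}$, where each $K$ is a polynomial in elements of $\B_1\cup\B_2$ which is positive and invertible in $\A$. We extend $d$ to expressions by the Leibniz rule, with $d=0$ on $\B_2$ and $d(K^{-1})=-K^{-1}(dK)K^{-1}$. The next lemma is a form of results of Voiculescu \cite{V5,V6}.

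\begin{lemma}\label{ibp}
Let $\xi\in\B_1$. If the equality
\begin{align}\label{SD}
\pp(dF)=\ph(\xi F)
\end{align}
holds for all $F\in\B_1$, then it holds for all expressions $F$.
\end{lemma}
\begin{proof}
An element of the algebraic free product of $\B_1$ and $\B_2$ is a sum of an element of $\B_1$ and of alternating centered words containing a letter from $\B_2$. If such a word is multiplied on one side by an element of $\B_1$, the trace of the product is zero, as one sees by centering the outer letter. So for such a word $F$ we have $\ph(\xi F)=0$, and in each term of $dF$ one of the two legs has trace zero. This proves \eqref{SD} for polynomials.

Let $K$ be positive and invertible, $L>\|K\|$ and $K_n=L^{-1}\sum_{j<n}(1-K/L)^j$. Then $K_n\to K^{-1}$ in norm. Applying $d$ to $KK_n=1-(1-K/L)^n$ and using $\|1-K/L\|<1$, we get $dK_n\to-K^{-1}(dK)K^{-1}$ in the projective tensor norm. Hence \eqref{SD} passes to the limit.
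\end{proof}

For any bounded $\Y$ the lemma applies, with $\xi=0$, to the derivation
\begin{align*}
\delta F=F\otimes1-1\otimes F,\qquad F\in\B_1=\C[\Y].
\end{align*}
This gives the case of subordination (see \cite{Bi98,Vco}) which we need.

\begin{lemma}\label{sub}
Let $\X,\Y$ be free, bounded and positive, $\Y\neq0$, and let $K\in W^*(\X)$ be positive with trivial kernel. Put $S=(K+\Y)^{-1}$, $u=\ph(\Y S)/\ph(S)$ and $\tilde u=\ph(KS)/\ph(S)=1/\ph(S)-u$. Then for $C\in W^*(\X)$
\begin{align}\label{sub1}
\ph\big(CS(\Y-u)\big)=0,\qquad \ph(CS)=\ph\big(C(K+u)^{-1}\big).
\end{align}
Moreover $\ph(S)=\ph((\Y+\tilde u)^{-1})$.
\end{lemma}
\begin{proof}
The operator $S$ is bounded by Lemma \ref{below}, and $u,\tilde u>0$. We have
\begin{align}\label{dS}
\delta S=S\otimes(\Y-u)S-S(\Y-u)\otimes S.
\end{align}
So $\pp(\delta(CS))=0$ is the first equality. Since $S(\Y-u)=1-S(K+u)$, it reads $\ph(C)=\ph((K+u)CS)$, which is equivalent to the second one. The last claim follows by exchanging $K$ and $\Y$.
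\end{proof}

\subsection{Marchenko--Pastur distribution}
For $\lambda,\alpha>0$ the Marchenko--Pastur, or free Poisson, distribution $\nu(\lambda,1/\alpha)$ with rate $\lambda$ and jump size $1/\alpha$ is the law with $R$-transform $\lambda/(\alpha-z)$. It is compactly supported in $[0,\infty)$. For $\lambda>1$ its support avoids $0$, while for $\lambda\leq1$ the function $1/x$ is not integrable. Its Cauchy transform satisfies
\begin{align}\label{MP}
(zG-1)(\alpha-G)=\lambda G.
\end{align}
For $z<0$ this equation has exactly one negative root $G$.

Let $\Y$ have this law, and let $D$ be the derivation of $\C[\Y]$ with $D\Y=\Y\otimes1$. Writing \eqref{MP} as $(zG-1)G=\alpha(zG-1)-\lambda G$ and expanding at infinity, we obtain
\begin{align}\label{SDY}
\pp(DF)=\ph\big((\alpha\Y-\lambda)F\big),\qquad F\in\C[\Y].
\end{align}

\subsection{Free GIG distribution}
This distribution was introduced by F\'eral \cite{Fer}. For the uniqueness of $a,b$ below see also \cite[Section 2.2]{HS}.
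\begin{definition}
Let $\lambda\in\mathbb R$ and $\alpha,\beta>0$, and let $0<a<b$ be the unique solution of
\begin{align}\label{ab}
1-\lambda+\alpha\sqrt{ab}-\beta\frac{a+b}{2ab}=0,\qquad
1+\lambda+\frac{\beta}{\sqrt{ab}}-\alpha\frac{a+b}{2}=0.
\end{align}
The free GIG distribution $\mu(\lambda,\alpha,\beta)$ is the probability measure on $[a,b]$ with Cauchy transform
\begin{align}\label{GIG}
G(z)=\frac{\alpha z^2-(\lambda-1)z-\beta-\big(\alpha z+\frac{\beta}{\sqrt{ab}}\big)\sqrt{(z-a)(z-b)}}{2z^2},
\end{align}
where the square root behaves like $z$ at infinity.
\end{definition}

Let $\X$ have the law $\mu(-\lambda,\alpha,\beta)$. By \eqref{GIG}, for $x$ inside the support we have $2\,\mathrm{p.v.}\!\int(x-y)^{-1}\mu_\X(dy)=\alpha+(1+\lambda)x^{-1}-\beta x^{-2}$. The derivation $\partial$ of $\C[\X,\X^{-1}]$ with $\partial\X=1\otimes1$ is the difference quotient, so
\begin{align}\label{SDX}
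\pp(\partial F)=\ph\big((\alpha+(1+\lambda)\X^{-1}-\beta\X^{-2})F\big),\qquad F\in\C[\X,\X^{-1}].
\end{align}

For compactly supported measures the next lemma comes from the proof of \cite[Theorem 4.1]{Szp}; see also \cite[Lemma 3.1]{Sw}. We include a proof which makes no assumption on the support.

\begin{lemma}\label{quad}
Let $\alpha,\beta>0$ and $\lambda,\gamma\in\mathbb R$. If the Cauchy transform of a probability measure $\mu$ on $[0,\infty)$ satisfies
\begin{align}\label{quadeq}
z^2G^2-\big(\alpha z^2-(\lambda-1)z-\beta\big)G+\alpha z+\gamma=0
\end{align}
on an interval of the negative half-line, then $\mu=\mu(\lambda,\alpha,\beta)$.
\end{lemma}
\begin{proof}
The function $f(z)=\alpha z^2-(\lambda-1)z-\beta-2z^2G(z)$ is analytic on $\C\setminus[0,\infty)$, and there
\begin{align*}
f(z)^2=\big(\alpha z^2-(\lambda-1)z-\beta\big)^2-4z^2(\alpha z+\gamma).
\end{align*}
For $z<0$ we have $|zG(z)|\leq1$. Hence $f(0-)=-\beta$ and $f(z)\sim\alpha z^2$ as $z\to-\infty$, so $f(-c)=0$ for some $c>0$. It follows that $f(z)^2=\alpha^2(z+c)^2(z-a)(z-b)$, with $\alpha^2c^2ab=\beta^2$.

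If $a=b$, then $f$ is a polynomial and $\mu$ is the point mass at $0$. But $G=1/z$ does not satisfy \eqref{quadeq}. So $a$ and $b$ are simple zeros of $f^2$, and they cannot lie in the domain of $f$. Thus we may assume $0<a<b$, and $c=\beta/(\alpha\sqrt{ab})$. Comparing the coefficients of $z$ and of $z^3$ in the two formulas for $f^2$ gives \eqref{ab}. The behaviour at $-\infty$ fixes the sign of the square root, and we get \eqref{GIG}.
\end{proof}

\section{The free Matsumoto--Yor property for all rates}
For $\lambda>1$ the following theorem was proved in \cite{Szp}, by an argument which uses the inverse of $\Y$. We deduce it directly from \eqref{SDY} and \eqref{SDX}.

\begin{theorem}\label{direct}
Let $\lambda,\alpha,\beta>0$. If $\X$ and $\Y$ are free, with distributions $\mu(-\lambda,\alpha,\beta)$ and $\nu(\lambda,1/\alpha)$, then $\U$ and $\V$ are free, and $\V$ has the distribution $\nu(\lambda,1/\beta)$.
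\end{theorem}
\begin{proof}
By Lemma \ref{ibp}, formulas \eqref{SDY} and \eqref{SDX} hold for all polynomials $F$ in $\X,\X^{-1},\Y,\U$, where $D\X=0$ and $\partial\Y=0$. Put $(F_1\otimes F_2)\#(C\otimes C')=F_1C\otimes C'F_2$ and
\begin{align*}
D'F=DF\#(\U\otimes\X)-\partial F\#(\Y\U\otimes\X).
\end{align*}
Then $D'$ satisfies the Leibniz rule. From $D\U=-\U\Y\otimes\U$ and $\partial\U=-\U\otimes\U$ we get $D'\U=0$. Also $D'\X^{-1}=\X^{-1}\Y\U\otimes1$, so $D'\V=\V\otimes1$.

Whenever \eqref{SD} holds, traciality and the Leibniz rule for $d(CFC')$ give, as in \cite{V5},
\begin{align*}
\pp\big(dF\#(C\otimes C')\big)=\ph(C'\xi CF)-\pp\big((dC)FC'+CF\,dC'\big).
\end{align*}
In our two cases this reads
\begin{align*}
\pp\big(DF\#(\U\otimes\X)\big)&=\ph\big(\X(\alpha\Y-\lambda)\U F\big)+\ph(\Y\U)\ph(\X\U F),\\
\pp\big(\partial F\#(\Y\U\otimes\X)\big)&=\ph\big((\alpha\X+\lambda-\beta\X^{-1})\Y\U F\big)+\ph(\Y\U)\ph(\X\U F).
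\end{align*}
Subtracting, and using $\X\U+\Y\U=1$, we obtain
\begin{align}\label{SDV}
\beta\ph(\V F)=\lambda\ph(F)+\pp(D'F).
\end{align}
Up to a cyclic permutation, a monomial in $\U,\V$ of degree $n\geq1$ in $\V$ has the form $\V F$. The right hand side of \eqref{SDV} then involves only monomials of degree less than $n$ in $\V$. So \eqref{SDV} and the law of $\U$ determine all joint moments of $\U$ and $\V$. By \eqref{SDY} and Lemma \ref{ibp}, the same recursion holds when $\V$ is replaced by a variable with law $\nu(\lambda,1/\beta)$ which is free from $\U$. The two pairs therefore have the same joint distribution.
\end{proof}

\section{A characterization by regressions of rational functions}
For a real polynomial $q$ of degree at most two, positive on $(0,\infty)$, let
\begin{align*}
\F_q=\operatorname{span}\left\{\frac{1}{q(v)},\ \frac{v}{q(v)},\ \frac{v^2}{q(v)}\right\}.
\end{align*}
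This space is spanned by $1$ and two further functions. In the following examples $s,s'>0$, $s\neq s'$, and $z$ is not real.
\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{c|c||c|c}
$q(v)$ & functions & $q(v)$ & functions\\ \hline
$v$ & $v,\ v^{-1}$ & $v(v+s)$ & $v^{-1},\ (v+s)^{-1}$\\
$1$ & $v,\ v^2$ & $(v+s)(v+s')$ & $(v+s)^{-1},\ (v+s')^{-1}$\\
$v^2$ & $v^{-1},\ v^{-2}$ & $(v+s)^2$ & $(v+s)^{-1},\ (v+s)^{-2}$\\
$v+s$ & $v,\ (v+s)^{-1}$ & $(v-z)(v-\bar z)$ & $(z-v)^{-1},\ (\bar z-v)^{-1}$
\end{tabular}
\end{center}
We can now state the main result.

\begin{theorem}\label{main}
Let $\X$ and $\Y$ be free, positive, possibly unbounded random variables, such that $\ker\X=\{0\}$ and $\Y$ is non-degenerate. Let $q$ be a real polynomial of degree at most two, positive on $(0,\infty)$. Assume that every $f\in\F_q$ is $\mu_\V$-integrable and that
\begin{align}\label{reg}
\ph\big(f(\V)\,|\,\U\big)=\ph(f(\V)),\qquad f\in\F_q.
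\end{align}
Then there are $\lambda,\alpha,\beta>0$ such that $\X$ has the free GIG distribution $\mu(-\lambda,\alpha,\beta)$ and $\Y$ has the free Poisson distribution $\nu(\lambda,1/\alpha)$.
\end{theorem}

When $q(0)=0$, integrability includes the requirement $\mu_\V(\{0\})=0$. By Theorem \ref{direct}, the distributions in the conclusion satisfy the assumptions for all $\lambda>0$ if $q(0)\neq0$, and exactly for $\lambda>1$ if $q(0)=0$.

The proof rests on the following identity, in which no regression condition is assumed. For $s,t>0$ we write
\begin{align*}
R=(\T+t)^{-1},\quad g=\ph(R),\quad N=(1+s\V)^{-1},\quad m_1=\ph(\U),\quad m_2=\ph(\U^2).
\end{align*}
The operators $R$, $N$ and $\V N$ are bounded.

\begin{lemma}\label{key}
Let $\X,\Y$ be free and positive, with $\ker\X=\{0\}$ and $\Y\neq0$. For every $t>0$ there is a unique $p=p(t)>0$ such that $w=t+p$ and $\tilde w=1/g-p$ satisfy $\tilde w\geq t$ and
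\begin{align}\label{subt}
g=\ph\big((\X+w)^{-1}\big)=\ph\big((\Y+\tilde w)^{-1}\big).
\end{align}
For all $s,t>0$ we have
\begin{multline}\label{keyeq}
\big[m_1-g+s\ph(N\U^2)\big]\,\ph\big(\V N(1-wR)\big)\\
=\ph(N\U R)\,\big[p(m_1-g)+s\ph\big(\V N(1-p\U)\big)\big].
\end{multline}
\end{lemma}
\begin{proof}
Uniqueness of $p$ is clear, since $\ph((\X+w)^{-1})$ is strictly decreasing in $w$. Put
\begin{align*}
P=\X(\X+s)^{-1},\qquad S=(\X P+\Y)^{-1}=(\T-sP)^{-1}.
\end{align*}
Then $(1-P)\X=sP$, and $S$ is bounded by Lemma \ref{below}. Since $1+s\V=P^{-1}-s\U=\U S^{-1}P^{-1}$, we have $N=PS\T$. Consequently
\begin{align}\label{alg}
N=P+sPSP,\qquad N\U=PS,\qquad \U N=SP,\qquad S=\U+s\U N\U.
\end{align}
We shall use the numbers
\begin{align*}
\sigma&=\ph(S)=m_1+s\ph(N\U^2),& h&=\ph(\V N),\\
\tau&=\ph(PS)=m_1-s\ph(\V N\U),& J&=\ph(N\U R)=\ph(PSR)=\ph(SPR).
\end{align*}
The last equality holds because $\U$ and $R$ commute.

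\textbf{Step 1.} Assume that $\X$ and $\Y$ are bounded. Lemma \ref{sub} with $K=\X+t$ gives \eqref{subt} with $p=\ph(\Y R)/g$. We also apply it with $K=\X P$, and put $u=\ph(\Y S)/\sigma$.

For $C\in W^*(\X)$ let $\Gamma(C)=\ph(CSPR(\Y-p))$. We expand the equality $\pp(\delta(CSPR))=0$ by \eqref{dS} and its analogue for $R$. Two of the four terms vanish by \eqref{sub1}, and the other two give
\begin{align*}
g\,\Gamma(C)=\ph(CS)\,\ph\big((\Y-u)SPR\big)=\ph(CS)\big[\Gamma(1)+(p-u)J\big].
\end{align*}
Hence $\Gamma(C)=\ph(CS)\Gamma(1)/\sigma$ and $(\sigma-g)\Gamma(1)=\sigma(u-p)J$. For $C=1-P$ we get
\begin{align}\label{Gamma}
(\sigma-g)\,\Gamma(1-P)=(\sigma-\tau)(u-p)J.
\end{align}

\textbf{Step 2.} We express \eqref{Gamma} through $\U$ and $\V$. Since $R(\Y-p)=1-R(\X+w)$ and $(\X+w)(1-P)=w+(s-w)P$, we have
\begin{align*}
\Gamma(1-P)=\tau-\ph(PSP)+(w-s)\ph(PSPR)-wJ.
\end{align*}
By \eqref{sub1}, $\ph((1-P)(1-wR))=\ph((1-P)\X R)=s\ph(PR)$. As $s\V N=1-P-sPSP$, this gives
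\begin{align*}
\ph\big(\V N(1-wR)\big)=\ph(PR)-\ph(PSP)+w\ph(PSPR).
\end{align*}
The resolvent identity $R=S-S(sP+t)R$ yields $\ph(PR)=\tau-s\ph(PSPR)-tJ$. Therefore
\begin{align}\label{VN}
\ph\big(\V N(1-wR)\big)=\Gamma(1-P)+pJ.
\end{align}
Next, by \eqref{sub1} and $S\Y=1-S\X P$,
\begin{align}\label{ush}
u(\sigma-\tau)=\ph\big((1-P)S\Y\big)=\ph(1-P)-s\ph(PSP)=sh.
\end{align}
Combining \eqref{Gamma}, \eqref{VN} and \eqref{ush} we obtain
\begin{align*}
(\sigma-g)\,\ph\big(\V N(1-wR)\big)=J\big[sh+p(\tau-g)\big],
\end{align*}
which is \eqref{keyeq}.

\textbf{Step 3.} In the general case let $\X_n=\min(\X,n)$ and $\Y_n=\min(\Y,n)$, and mark the corresponding objects by the index $n$. The operators $\T_n$ and $S_n^{-1}$ increase with $n$. So by Lemma \ref{below} the sequences $\U_n,R_n,S_n$ are bounded in norm, and so is $P_n$. By the resolvent identity they differ from $\U,R,S,P$ by operators whose support projections have trace at most $\mu_\X((n,\infty))+\mu_\Y((n,\infty))$. Hence they converge in $L^2$, and so do their products. By \eqref{alg} this includes $N_n$ and $\V_nN_n=(1-N_n)/s$.

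The numbers $p_n\in[0,1/g_n-t]$ are bounded, and every limit point $p$ satisfies \eqref{subt}. Thus $p_n\to p$, and \eqref{keyeq} passes to the limit. Finally $pg=1-\tilde wg=\ph(\Y(\Y+\tilde w)^{-1})>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
\textbf{Step 1.} We first rewrite \eqref{keyeq} so that all $q$ can be treated at once. Put $\ell_x(v)=1-x+xv$. Then $q=q(1)\ell_{x_1}\ell_{x_2}$, where either $x_1,x_2\in[0,1]$, or $x_1=\bar x_2$ is not real. Indeed, a root $v_0$ of $q$ corresponds to $x=1/(1-v_0)$, and a missing root to $x=0$.

Let $M_x=\ell_x(\V)^{-1}$. For $0<x<1$ and $s=x/(1-x)$ we have $N=(1-x)M_x$, so \eqref{keyeq} becomes
\begin{multline}\label{keyx}
\big[m_1-g+x\ph(M_x\U^2)\big]\,\ph\big(\V M_x(1-wR)\big)\\
=\ph(M_x\U R)\,\big[p(m_1-g)+x\ph\big(\V M_x(1-p\U)\big)\big].
\end{multline}
By analytic continuation this holds for all non-real $x$.

The functions $1/\ell_{x_j}$ and $v/\ell_{x_j}$ belong to $\F_q$. If $x_j\in[0,1]$, then $\ell_x\geq\ell_{x_j}/2$ on $[0,\infty)$ for all $x\in[0,1]$ close to $x_j$. By dominated convergence, $M_x$ and $\V M_x$ are continuous at $x_j$ as maps from $[0,1]$ to $L^1$. So \eqref{keyx} holds at $x_1$ and $x_2$ in all cases. If $x_1=x_2$, then the same bound and the formula
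\begin{align*}
\frac{1}{\ell_x(v)}-\frac{1}{\ell_{x_1}(v)}=\frac{(x-x_1)(1-v)}{\ell_x(v)\ell_{x_1}(v)}
\end{align*}
show that both maps are differentiable at $x_1$, one-sidedly at an endpoint. Their derivatives $(1-\V)M_{x_1}^2$ and $\V(1-\V)M_{x_1}^2$ are again of the form $f(\V)$ with $f\in\F_q$.

\textbf{Step 2.} Now we use the regressions. Let $n_0(x)=\ph(M_x)$ and $n_1(x)=\ph(\V M_x)$. By \eqref{reg} and \eqref{const}, for $C\in W^*(\U)$ the equalities
\begin{align*}
\ph(M_xC)=n_0(x)\ph(C),\qquad\ph(\V M_xC)=n_1(x)\ph(C)
\end{align*}
hold at $x_1$ and $x_2$. If $x_1=x_2$, they hold near $x_1$ up to $o(|x-x_1|)$. In the same sense \eqref{keyx} gives
\begin{align*}
(m_1-g+xn_0m_2)\,n_1(1-wg)=n_0\,\frac{m_1-g}{t}\,\big[p(m_1-g)+xn_1(1-pm_1)\big],
\end{align*}
where we used $t\U R=\U-R$. Here $m_1-g>0$ and $1-wg=\ph(\X(\X+w)^{-1})>0$. Also $n_0(x_j)\neq0$: it is positive for real $x_j$, and for non-real $x$ the number $xn_0(x)=\ph((\V+1/x-1)^{-1})$ is not real. Dividing by these three factors we arrive at
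\begin{align}\label{line}
\frac{n_1(x)}{n_0(x)}=A(t)-B(t)\,xn_1(x),
\end{align}
where
\begin{align}\label{AB}
A(t)=\frac{p(m_1-g)}{t(1-wg)}>0,\qquad B(t)=\frac{m_2-A(t)(1/p-m_1)}{m_1-g}.
\end{align}

If $x_1\neq x_2$, then \eqref{line} at $x_1$ and $x_2$ is a system of two linear equations for $A(t),B(t)$, whose coefficients do not depend on $t$. It is non-singular, because $\V\neq0$ and
\begin{align*}
x_1n_1(x_1)-x_2n_1(x_2)=(x_1-x_2)\,q(1)\,\ph\big(\V q(\V)^{-1}\big)\neq0.
\end{align*}
If $x_1=x_2$, we use \eqref{line} and its derivative at $x_1$. This system is non-singular too, since the derivative of $xn_1(x)$ at $x_1$ is $q(1)\ph(\V q(\V)^{-1})>0$. In both cases $A(t)=A$ and $B(t)=B$ are real constants.

\textbf{Step 3.} We determine the distribution of $\Y$. As $t$ increases to infinity, $g$ decreases strictly and continuously to $0$. By \eqref{subt}, $w$ and $\tilde w$ increase strictly and continuously to infinity. The derivative of $p=1/\ph((\Y+\tilde w)^{-1})-\tilde w$ with respect to $\tilde w$ is $\ph((\Y+\tilde w)^{-2})/g^2-1$. It is positive because $\Y$ is non-degenerate, so $p$ is strictly increasing. The second formula in \eqref{AB} says that
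\begin{align*}
A/p=m_2+(A-B)m_1+Bg,
\end{align*}
and hence $B>0$. With $\lambda=A/B$, $\beta=1/B$ and $\alpha=(m_2+(A-B)m_1)/B$ we get
\begin{align}\label{pg}
p(\alpha+g)=\lambda.
\end{align}
As $t\to\infty$ we have $pg=\ph(\Y(\Y+\tilde w)^{-1})\to0$. Thus $\alpha p\to\lambda>0$, which shows that $\alpha>0$. For $z=-\tilde w$ and $G=G_\Y(z)=-g$, equation \eqref{pg} is exactly \eqref{MP}. So $G_\Y$ agrees on a half-line with the Cauchy transform of $\nu(\lambda,1/\alpha)$, and this is the law of $\Y$.

\textbf{Step 4.} It remains to find the distribution of $\X$. We insert $t=w-p$ and \eqref{pg} into the first formula in \eqref{AB}, and obtain
\begin{align*}
\beta(m_1-g)=\big(w(\alpha+g)-\lambda\big)(1-wg).
\end{align*}
For $z=-w$ and $G=G_\X(z)=-g$ this becomes
\begin{align*}
z^2G^2-\big(\alpha z^2+(\lambda+1)z-\beta\big)G+\alpha z+\lambda+\beta m_1=0.
\end{align*}
By Lemma \ref{quad}, $\X$ has the distribution $\mu(-\lambda,\alpha,\beta)$.
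\end{proof}

Theorems \ref{direct} and \ref{main} combine into a characterization in which no moment appears.

\begin{corollary}\label{cor}
Let $\X,\Y$ be free, positive, possibly unbounded random variables, such that $\ker\X=\{0\}$ and $\Y$ is non-degenerate. The following are equivalent:
\begin{enumerate}
\item $\U$ and $\V$ are free;
\item $\ph((z-\V)^{-1}|\U)$ is constant for one non-real $z$;
\item $\ph((z-\V)^{-1}|\U)$ is constant for two distinct negative $z$;
\item $\X$ and $\Y$ have distributions $\mu(-\lambda,\alpha,\beta)$ and $\nu(\lambda,1/\alpha)$ for some $\lambda,\alpha,\beta>0$.
\end{enumerate}
\end{corollary}
\begin{proof}
Condition (1) implies (2) and (3) by \eqref{const}. Under (2), taking adjoints gives constancy at $\bar z$ as well. So each of (2) and (3) implies (4) by Theorem \ref{main}. Finally, (4) implies (1) by Theorem \ref{direct}.
\end{proof}

\section{Constant regressions without freeness}
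In this section we show that the choice of functions in Theorem \ref{main} matters. No number of constant regressions is by itself enough for the characterization.

\begin{theorem}\label{example}
There exist free, positive, non-degenerate random variables $\X,\Y$, bounded and with bounded inverses, such that $\U$ and $\V$ are not free, and the set of $f\in L^1(\mu_\V)$ for which $\ph(f(\V)|\U)$ is constant is a closed subspace of codimension one.
\end{theorem}
\begin{proof}
\textbf{Step 1.} We construct the law of $\X$. All decimal fractions below are exact. Consider the rational functions of $\eta$
\begin{align*}
w=\eta-0.3+\frac{0.1}{\eta+1}+\frac{0.4}{\eta+2},\qquad
\Theta=\eta^2-1.6\,\eta,\qquad g=\frac{\Theta+2w}{w^2}-1.
\end{align*}
We use a result of Biane \cite{Bi97}. For a finite positive measure $\rho$, the function $\eta+\int(\eta-x)^{-1}\rho(dx)$ maps $\Omega=\{\eta\in\C^+:\int|\eta-x|^{-2}\rho(dx)<1\}$ conformally onto the upper half-plane $\C^+$, and extends to a homeomorphism of the closures. So $\eta$, $\Theta$ and $g$ can be regarded as functions of $w$ in the closed upper half-plane.

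In our case the integral defining $\Omega$ is at most $0.2$ when $\Re\eta\geq0$. Hence $\eta(0)=0$, and $\eta(w)$ is real and analytic for real $w$ in a neighbourhood of $[0,\infty)$ and of infinity. Moreover, for every real $w$, either $\eta$ is real, or $\Re\eta<0<\Im\eta$. In both cases $\Im\Theta=2\,\Im\eta\,(\Re\eta-0.8)\leq0$.

At the origin $w=0.8\,\eta+O(\eta^2)$, so $g$ is regular there. At infinity $\Theta=w^2-w+O(1)$, so $g=1/w+O(w^{-2})$. Thus $g$ is analytic on $\C^+$ and continuous up to the real line. There $\Im g\leq0$, with equality outside a compact subset of $(-\infty,0)$. By reflection and Cauchy's formula,
\begin{align*}
g(w)=\int\frac{\mu(dx)}{x+w},\qquad\mu(dx)=-\frac1\pi\Im g(-x)\,dx,
\end{align*}
and $\mu$ is a probability measure with compact support in $(0,\infty)$. Let $\X$ and $\Y$ be free, with laws $\mu$ and $\nu(2,1)$.

The field $\C(\eta)$ has degree $3$ over $\C(w)$. Its degree over $\C(w,g)$ is at most $2$, because $\Theta\in\C(w,g)$. Hence $\C(w,g)=\C(\eta)$, and $g$ has degree $3$ over $\C(w)$. Comparing with \eqref{GIG} we see that $\mu$ is not a free GIG law. By Corollary \ref{cor}, $\U$ and $\V$ are not free, and the bounded operator
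\begin{align*}
\mathcal Kf=\ph(f(\V)|\U)-\ph(f(\V)),\qquad f\in L^1(\mu_\V),
\end{align*}
is non-zero. We have to show that its rank is one.

\textbf{Step 2.} We need an algebraic relation between $w$, $\Theta$ and $g$. We have $w=\eta Z/E$, where $Z=\eta^2+2.7\eta+1.6$ and $E=\eta^2+3\eta+2$. Let a prime denote the substitution of $\eta'=1.6-\eta$ for $\eta$. Then $\eta\eta'=-\Theta$ and
\begin{gather*}
ZZ'=\Theta^2-8.41\,\Theta+13.568,\qquad EE'=\Theta^2-9.8\,\Theta+18.72,\\
\eta ZE'+\eta'Z'E=\Theta^2-12.4\,\Theta+27.136.
\end{gather*}
We expand $(\eta Z/w-E)(\eta'Z'/w-E')=0$ and substitute $\Theta/w^2=g+1-2/w$. The result is
\begin{gather}\label{rel}
\Theta\left(\frac1w-g\right)=\rho_1(\Theta)\,g+\rho_2(\Theta),\\
\rho_1(\Theta)=\frac{13.568-3.99\,\Theta}{\Theta-4.42},\qquad
\rho_2(\Theta)=\frac{1.39\,\Theta-5.152}{\Theta-4.42}.\nonumber
\end{gather}

\textbf{Step 3.} We compute $H=\ph(\V NR)$, in the notation of Lemma \ref{key} and its proof. By \eqref{subt}, the number $g$ of that lemma is the value of the present function $g$ at $w=w(t)$. Lemma \ref{sub} and \eqref{MP} give $p=2/(1+g)$ and $u=2/(1+\sigma)$, so $u-p=-pu(\sigma-g)/2$. Since $\sigma>m_1>g$, formulas \eqref{Gamma}--\eqref{ush} reduce to $h-wH=p(1-sh/2)J$. We also have $tJ=\ph(N(\U-R))=\tau-g+sH$ and $t/p=\Theta/(2w)$. Therefore
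\begin{align}\label{Heq}
(\Theta-\theta)H=\frac{h\Theta}{w}+(2-sh)(g-\tau),\qquad\mbox{where }\theta=-s(2-sh)<0.
\end{align}
For fixed $s$ the right hand side is a function $\Psi(w)$, defined for all $w>0$. We now find two of its zeros.

As $s\to0$ we have $u\to\ph(\Y\U)/m_1>0$. So for small $s$ the polynomial $w^2-uw+us$ has two distinct positive roots $w_+,w_-$. Put $Q=(\X+w_+)(\X+w_-)$ and $c=\ph(Q^{-1})$. Then $(\X P+u)^{-1}=(\X+s)Q^{-1}$, and \eqref{sub1} and \eqref{ush} give
\begin{align*}
\tau=\ph(\X Q^{-1}),\qquad\sigma=\tau+sc,\qquad h=uc,\qquad g(w_\pm)=\tau+w_\mp c.
\end{align*}
Using $1+\tau=2/u-sc$ and $w_+w_-=us$ we find
\begin{align*}
\Theta(w_\pm)&=w_\pm^2(1+g(w_\pm))-2w_\pm
=2\Big(\frac{w_\pm^2}{u}-w_\pm\Big)+cs(uw_\pm-w_\pm^2)=\theta,\\
\Psi(w_\pm)&=(2-sh)\Big(w_\mp c-\frac{sh}{w_\pm}\Big)=0.
\end{align*}
By \eqref{rel} there are numbers $c_1,c_2$, depending only on $s$, such that
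\begin{align*}
\Psi-(\Theta-\theta)hg=\big(h\rho_1(\Theta)+c_1\big)g+h\rho_2(\Theta)+c_2.
\end{align*}
The left hand side vanishes at $w_+$ and $w_-$, and $g(w_+)\neq g(w_-)$. Hence $c_i=-h\rho_i(\theta)$. Let $\varepsilon_i$ be the residue of $\rho_i$ at $4.42$. Dividing by $\Theta-\theta$ and using \eqref{Heq}, we get for small $s$ and large $t$
\begin{align}\label{rank}
\ph(\V NR)-\ph(\V N)\ph(R)=\frac{h}{4.42-\theta}\cdot\frac{\varepsilon_1g+\varepsilon_2}{\Theta-4.42}.
\end{align}
The first factor depends only on $s$, and the second only on $t$.

The operators $R$ for large $t$ span a dense subspace of $C^*(\T)$. So \eqref{rank} shows that $\mathcal K$ maps the functions $v/(1+sv)$, for small $s$, into one line. These functions and the constants span a dense subspace of $L^1(\mu_\V)$, and $\mathcal K1=0$. Thus $\mathcal K$ has rank one.
\end{proof}

\begin{remark}
In this example the spectrum of $\V$ is a compact subset of $(0,\infty)$. So every space $\F_q$ contains a non-constant real function with constant regression, and in general neither of the two conditions in Theorem \ref{main} can be dropped. If $q$ is a cubic polynomial, positive on $(0,\infty)$, then the span of the functions $v^j/q$, $0\leq j\leq3$, contains two functions with constant regression which are linearly independent modulo constants. Thus two is the largest degree for which any two such functions with a common denominator give the characterization. The example does not settle the case of the particular functions $v^k,v^l$. For pairs other than $(1,-1)$, $(1,2)$ and $(-1,-2)$ we leave that question open.
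\end{remark}

\end{document}
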